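\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\AW}{\mathfrak{W}^{7}_{1,1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\sof}{\mathfrak{so}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\s}{\mathbf{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Einstein Connections on 3-Sasakian Homogeneous Manifolds]
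{Einstein Connections with Skew Torsion\\ on 3-Sasakian Homogeneous Manifolds:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Draper, Ortega and Palomo which classifies the invariant Einstein connections with skew torsion on $3$-Sasakian homogeneous manifolds of dimension at least $7$. Their case-by-case computation of the invariant $3$-forms is replaced by one fact, proved uniformly from the $3$-Sasakian identities: some element of the isotropy group acts as $-\id$ on the horizontal space. A trace then shows that nonzero torsion forces dimension $7$, where all the solutions are obtained by quaternion multiplication.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwada proved in 1971 that $3$-Sasakian metrics are Einstein, \cite{Ka}. The homogeneous ones were classified by Boyer, Galicki and Mann \cite{BGM}, building on the work of Wolf \cite{Wo} and Alekseevsky. They form four infinite families and five exceptional spaces. A proof of this classification through root systems was later given by Goertsches, Roschig and Stecker, \cite{GRS}.

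Agricola and Ferreira \cite{AF} extended the Einstein equation to metric connections with totally skew-symmetric torsion. Such a connection $\nabla$ on $(M,g)$ is \emph{Einstein with skew torsion} if its Ricci tensor and its scalar curvature satisfy
\begin{equation}\label{eq_einstein}
\mathrm{Sym}(\mathrm{Ric}^{\nabla})=\frac{s^{\nabla}}{\dim M}\,g .
\end{equation}
They found examples on $3$-Sasakian $7$-manifolds, and invariant examples on spheres were studied in \cite{Ch,DGP}. The complete answer for $3$-Sasakian homogeneous manifolds is the main theorem of Draper, Ortega and Palomo \cite[Section~5.2]{DOP}. It is stated in full as Theorem~\ref{th_main} below, and in brief it says the following.
\begin{quote}\it
Among the $3$-Sasakian homogeneous manifolds of dimension at least $7$, only $\esf^7$, $\R P^7$ and the Aloff-Wallach space $\AW$ carry invariant Einstein connections with nonzero skew torsion. These are parametrized by a sign and a nonzero pair $(c,B)\in\R^3\times\mathcal M_3(\R)$ with
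\[
BB^t+cc^t\in\R I_3,\qquad c^tB=0,
\]
where $c=0$ is required on $\esf^7$ and $\R P^7$.
\end{quote}

Most of the proof in \cite{DOP} goes into finding all the invariant $3$-forms. A model of each space is built, the exceptional ones by Tits' construction. The complexified isotropy module is identified, the trivial summands of its third exterior power are counted, and the quotients of $\SU(m)$ receive a separate analysis. The later study of invariant spinors and forms on these spaces by Hofmann \cite{Ho} uses the same models, together with classical invariant theory and computer calculations for exceptional groups. We know of no other proof of the theorem.

Our purpose is to show that none of these computations is needed. It is enough to know that the isotropy group contains an element acting as $-\id$ on the horizontal space, and this comes down to the fact that every root belongs to some base. We use no models of the spaces, no highest weights and no tensor product decompositions, and in dimension greater than $7$ we never find a basis of invariant $3$-forms. The classification of \cite{BGM} serves only to name the three manifolds of dimension $7$.

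Section~\ref{sec_setup} fixes the notation and states the standard results that we use. Section~\ref{sec_hom} produces the isotropy element (Lemma~\ref{le_sigma}). Section~\ref{sec_conn} deduces the shape of an invariant torsion form and solves the Einstein equation. The comparison of traces made there is the one in \cite{DOP}, written without a basis. Further credits are given in Remark~\ref{re_credits}.

\section{Set up}\label{sec_setup}

We keep the conventions of \cite{DOP}. Let $(M,g)$ be a connected $3$-Sasakian manifold of dimension $4n+3$, $n\ge1$, with Levi-Civita connection $\nabla^g$ and orthonormal Reeb vector fields $\xi_1,\xi_2,\xi_3$. For $\tau\in\R^3$, put
\[
\xi_\tau=\textstyle\sum_r\tau_r\xi_r,\qquad \eta_\tau=g(\xi_\tau,-),\qquad \varphi_\tau=-\nabla^g\xi_\tau,\qquad \Phi_\tau=g(-,\varphi_\tau-).
\]
The subscripts $1,2,3$ refer to the standard basis of $\R^3$. The \emph{vertical} space $V$ is spanned by the Reeb vectors, and the \emph{horizontal} space is $Q=V^\perp$. We need the following basic identities, \cite[Chapter~13]{BG}. Each $\varphi_\tau$ is skew-symmetric and preserves $V$ and $Q$, and
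\begin{equation}\label{eq_sasaki}
d\eta_\tau=2\Phi_\tau,\qquad \varphi_\tau\xi_{\tau'}=\xi_{\tau\times\tau'},
\end{equation}
where $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. On $Q$, the quaternion relations $\varphi_i^2=-\id$ and $\varphi_i\varphi_j=-\varphi_j\varphi_i=\varphi_k$ hold for every cyclic permutation $(i,j,k)$ of $(1,2,3)$. In particular, $\ker\varphi_\tau=\R\xi_\tau$ for $\tau\neq0$. Also, $\mathrm{Ric}^g=(4n+2)g$ by \cite{Ka}.

The manifold is \emph{homogeneous}, $M=G/H$, if a Lie group $G$ acts transitively by isometries preserving each $\xi_r$. Then $M$ is compact by Myers' theorem. We take $G$ compact and connected. This loses nothing, since a $G$-invariant tensor is also invariant under the identity component of the closure of the image of $G$ in the isometry group. By \cite[Theorem~C]{BGM}, the homogeneous examples of dimension $7$ are
\begin{equation}\label{eq_list}
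\esf^7=\Sp(2)/\Sp(1),\qquad \R P^7=\Sp(2)/(\Sp(1)\times\mathbb Z_2),\qquad \AW=\SU(3)/\mathrm U(1).
\end{equation}

A metric connection with \emph{skew torsion} is one of the form $\nabla=\nabla^g+\frac12T$, where $\omega(X,Y,Z)=g(T(X,Y),Z)$ is a $3$-form, its \emph{torsion form}. It is \emph{nontrivial} if $\omega\ne0$. Since $G$ preserves $\nabla^g$, the connection is $G$-invariant exactly when $\omega$ is. On any Riemannian manifold we have, for an orthonormal basis $\{e_j\}$,
\begin{equation}\label{eq_ricci}
\mathrm{Sym}(\mathrm{Ric}^\nabla)=\mathrm{Ric}^g-\tfrac14\s,\qquad
\s(X,Y)=\sum_{j,k}\omega(X,e_j,e_k)\,\omega(Y,e_j,e_k);
\end{equation}
see \cite{FI} or \cite[Section~1.3]{AF}. As our metric is Einstein, \eqref{eq_einstein} holds if and only if $\s$ is a multiple of $g$.

\section{The isotropy of a 3-Sasakian homogeneous manifold}\label{sec_hom}

Let $\g$ and $\hh$ be the Lie algebras of $G$ and $H$. Fix an $\Ad(G)$-invariant inner product $\langle\ ,\ \rangle$ on $\g$, and identify $\mm=\hh^\perp$ with the tangent space at $o=eH$ through the projection $G\to M$. Thus
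\[
\g=\hh\oplus\mm,\qquad \mm=V\oplus Q .
\]
The isotropy action of $H$ is $\Ad\vert_\mm$. It fixes $V$ pointwise and commutes with every $\varphi_\tau$. We regard $\xi_\tau$ as an element of $\mm$, and extend $g$, $\eta_\tau$ and $\varphi_\tau$ from $\mm$ to $\g$ by zero on $\hh$. All the brackets in this section are those of $\g$.

\begin{lemma}\label{le_ad}
The map $\ad\xi_\tau$ equals $0$ on $\hh$, $2\varphi_\tau$ on $V$, and $\varphi_\tau$ on $Q$.
\end{lemma}

\begin{proof}
Write $g=\langle A-,-\rangle$, where $A$ is symmetric, zero on $\hh$ and positive definite on $\mm$. The pull-back of $\eta_\tau$ to $G$ is left-invariant, so $d\eta_\tau=2\Phi_\tau$ reads $\eta_\tau([X,Y])=2g(\varphi_\tau X,Y)$ for $X,Y\in\g$. The left side is $\langle A\xi_\tau,[X,Y]\rangle=\langle[A\xi_\tau,X],Y\rangle$. Hence
\[
\ad(A\xi_\tau)=2A\varphi_\tau .
\]
Applying this to $A\xi_\tau\in\mm$ gives $\varphi_\tau(A\xi_\tau)=0$, that is, $A\xi_\tau\in\R\xi_\tau$. This holds for all $\tau$, so $A$ is scalar on $V$. We rescale $\langle\ ,\ \rangle$ to get $A\vert_V=2\,\id$. Then $Q$ is also $\langle\ ,\ \rangle$-orthogonal to $V$, so $A$ preserves $Q$, and
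\[
\ad\xi_\tau=A\varphi_\tau .
\]
It remains to see that $A\vert_Q=\id$. For cyclic $(i,j,k)$ we have $[\xi_i,\xi_j]=A\xi_k=2\xi_k$, and the Jacobi identity gives $A\varphi_iA\varphi_j-A\varphi_jA\varphi_i=2A\varphi_k$. Restrict to $Q$ and put $A_i=\varphi_iA\varphi_i^{-1}$ there. The identity becomes $A(A_i+A_j)\varphi_k=2A\varphi_k$, so that
\[
A_1+A_2=A_2+A_3=A_3+A_1=2\,\id .
\]
Therefore $A_1=\id$, and $A\vert_Q=\id$.
\end{proof}

Recall that the roots of $\g$ relative to a maximal abelian subalgebra $\tf$ are the nonzero $\beta\in\tf^*$ such that $\ii\beta$ is a weight of $\tf$ on $\g^{\mathbb C}$. Every root belongs to some base, \cite[Section~10.3]{Hu}. A base is linearly independent, and all the roots are integer combinations of its elements. This gives the key step of the proof.

\begin{lemma}\label{le_sigma}
There is $\sigma\in H$ such that $\Ad(\sigma)\vert_Q=-\id$.
\end{lemma}

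\begin{proof}
Choose $\tf$ containing $\xi_1$. By Lemma~\ref{le_ad}, $\ker\ad\xi_1=\R\xi_1\oplus\hh$, so $\tf=\R\xi_1\oplus(\tf\cap\hh)$. By the same lemma, $E=\xi_2-\ii\xi_3$ satisfies $[\xi_1,E]=2\ii E$ and $[\hh,E]=0$. Hence there is a root $\theta$ with
\[
\theta(\xi_1)=2,\qquad \ker\theta=\tf\cap\hh .
\]
Take a base containing $\theta$, and choose $Y\in\tf$ with $\theta(Y)=0$ and $\alpha(Y)=\alpha(\xi_1)$ for the other elements $\alpha$ of the base. Then $Y\in\hh$. Each element of the base takes the value $0$ or $2$ on $\xi_1-Y$, so each root takes an even integer value on it. Thus $e^{\pi\ad Y}=e^{\pi\ad\xi_1}$, and $\sigma=\exp(\pi Y)\in H$ acts on $Q$ as $e^{\pi\varphi_1}=-\id$.
\end{proof}

\begin{remark}\label{re_credits}
The conclusion of Lemma~\ref{le_ad} is known: see \cite[Theorem~1.1]{GRS}, and the earlier \cite{Bi} and \cite[Section~4.1]{DOP}. We have proved it so as not to depend on those results. Pulling a contact form back to $G$ and passing to its dual vector is an idea of Boothby and Wang \cite{BW}; compare \cite[Section~6]{GRS} in the $3$-Sasakian setting. The involution $e^{\pi\ad\xi_1}$ is the one defining Wolf's symmetric space, \cite{Wo}. That it is induced by an element of $H$ can also be read off from the known isotropy representations, one space at a time. The point of Lemma~\ref{le_sigma} is that they need not be known.
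\end{remark}

\section{Invariant Connections with Skew Torsion}\label{sec_conn}

\subsection{Invariant torsion forms}

The $G$-invariant $3$-forms on $M$ correspond to the $H$-invariant $3$-forms on $\mm$. Let $\sof(Q)^H$ denote the space of skew-symmetric endomorphisms of $Q$ which commute with $H$.

\begin{corollary}\label{co_forms}
An invariant $3$-form $\omega$ vanishes on $V\times V\times Q$ and on $Q\times Q\times Q$. The formulas
\[
\gamma=\omega(\xi_1,\xi_2,\xi_3),\qquad g(X,P_rY)=\omega(\xi_r,X,Y)\quad(X,Y\in Q)
\]
give a bijection between the invariant $3$-forms and the tuples $(\gamma,P_1,P_2,P_3)$ with $\gamma\in\R$ and $P_r\in\sof(Q)^H$.
\end{corollary}

\begin{proof}
The element $\sigma$ changes the sign of the components of $\omega$ with an odd number of horizontal arguments, so these vanish. The other components are encoded by $\gamma$ and the $P_r$. As $H$ fixes each $\xi_r$, they are invariant if and only if the $P_r$ commute with $H$.
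\end{proof}

We need to know $\sof(Q)^H$ only for the three spaces in \eqref{eq_list}.

\begin{lemma}\label{le_seven}
For $\esf^7$ and $\R P^7$, the space $\sof(Q)^H$ has basis $\{\varphi_1,\varphi_2,\varphi_3\}$. For $\AW$, it has basis $\{\varphi_0,\varphi_1,\varphi_2,\varphi_3\}$, where $\varphi_0$ spans $\ad\hh\vert_Q$, has square $-\id$ and commutes with the other three. These bases are orthonormal for $(P,P')\mapsto-\frac14\tr(PP')$.
\end{lemma}

\begin{proof}
Identify $Q$ isometrically with $\HH$ so that $\varphi_1,\varphi_2,\varphi_3$ are the left multiplications by $\ii,\mathbf j,\mathbf k$. Then $\sof(Q)$ is the direct sum of the left and the right multiplications by imaginary quaternions. Since $H$ commutes with the former, it acts through right multiplications by unit quaternions. The kernel of this action is finite, because $G$ is simple.

If $\dim H=3$, all the unit quaternions occur, and no nonzero imaginary quaternion commutes with all of them. If $H=\mathrm U(1)$, those which occur form a circle $\exp(\R u)$, for a unit imaginary $u$. The imaginary quaternions commuting with it are the multiples of $u$, and we take for $\varphi_0$ the right multiplication by $u$.

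Finally, let $0\le r<s\le3$. Conjugation by a suitable one of $\varphi_1,\varphi_2,\varphi_3$ changes the sign of $\varphi_r\varphi_s$, so this product has zero trace.
\end{proof}

The sign of $\varphi_0$ will not matter. For $H=\{\mathrm{diag}(z,z^{-2},z):|z|=1\}$, the choice made in \cite{DOP} is $\varphi_0=\ad\big(\frac{\ii}{3}\mathrm{diag}(-1,2,-1)\big)$. Set $\varphi_0\vert_V=0$ and $\Phi_0=g(-,\varphi_0-)$. For $a\in\R$, $B=(b_{rs})\in\mathcal M_3(\R)$ and $c\in\R^3$, let $\nabla^{a,B,c}$ be the invariant connection with torsion form
\begin{equation}\label{eq_omega}
\omega=a\,\eta_1\wedge\eta_2\wedge\eta_3+\sum_{r,s=1}^3b_{rs}\,\eta_r\wedge\Phi_s+\sum_{r=1}^3c_r\,\eta_r\wedge\Phi_0 .
\end{equation}
On $\esf^7$ and $\R P^7$ we put $c=0$ and omit the last sum. Here $\eta_1\wedge\eta_2\wedge\eta_3(\xi_1,\xi_2,\xi_3)=1$, and $\eta\wedge\Phi(X,Y,Z)$ is the cyclic sum of $\eta(X)\Phi(Y,Z)$. By \eqref{eq_sasaki}, $\eta_r\wedge\Phi_s(\xi_1,\xi_2,\xi_3)=-\delta_{rs}$, so the tuple of \eqref{eq_omega} is
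\begin{equation}\label{eq_tuple}
\gamma=a-\tr B,\qquad P_r=\sum_{s=1}^3b_{rs}\varphi_s+c_r\varphi_0 .
\end{equation}
By Corollary~\ref{co_forms} and Lemma~\ref{le_seven}, each invariant connection with skew torsion on a space in \eqref{eq_list} is $\nabla^{a,B,c}$ for exactly one triple $(a,B,c)$.

\subsection{The Einstein equation}

We return to arbitrary $n\ge1$.

\begin{proposition}\label{pr_einstein}
The invariant connection with tuple $(\gamma,P_1,P_2,P_3)$ is Einstein with skew torsion if and only if there is $\mu\in\R$ such that
\begin{equation}\label{eq_system}
-\tr(P_rP_s)=2(\mu-\gamma^2)\delta_{rs}\quad(r,s=1,2,3),\qquad -\sum_{r=1}^3P_r^2=\mu\,\id_Q .
\end{equation}
In that case $\s=2\mu g$, and
\begin{equation}\label{eq_trace}
(3-2n)\mu=3\gamma^2 .
\end{equation}
\end{proposition}

\begin{proof}
Compute $\s$ in a basis made of $\xi_1,\xi_2,\xi_3$ and an orthonormal basis of $Q$. Let $X,Y\in Q$. By Corollary~\ref{co_forms}, $\omega(\xi_r,-,-)$ vanishes on $V\times Q$, whereas $\omega(X,-,-)$ vanishes on $V\times V$ and $Q\times Q$ and satisfies $\omega(X,\xi_r,Y)=g(P_rX,Y)$. Therefore
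\[
\s(\xi_r,\xi_s)=2\gamma^2\delta_{rs}-\tr(P_rP_s),\qquad
\s(\xi_r,X)=0,\qquad
\s(X,Y)=2\sum_{r=1}^3g(P_rX,P_rY).
\]
Thus \eqref{eq_system} says that $\s=2\mu g$ at $o$, and so everywhere by invariance. Computing $-\sum_r\tr(P_r^2)$ from each half of \eqref{eq_system} gives $6(\mu-\gamma^2)=4n\mu$, which is \eqref{eq_trace}.
\end{proof}

The classification now follows. Write $\mathrm{CO}(3)=\{B\in\mathcal M_3(\R):BB^t\in\R I_3,\ B\ne0\}$ for the conformal linear group, and $\|B\|^2=\tr(BB^t)$.

\begin{theorem}[Draper, Ortega and Palomo]\label{th_main}
Let $M=G/H$ be a $3$-Sasakian homogeneous manifold with $\dim M\geq7$, and let $\mathcal E$ be the set of its nontrivial $G$-invariant Einstein connections with skew torsion.
\begin{itemize}
\item[i)] If $\mathcal E\neq\emptyset$, then $\dim M=7$, so $M$ is $\esf^7$, $\R P^7$ or $\AW$.
\item[ii)] For $M=\esf^7$ or $\R P^7$, with $G=\Sp(2)$, the map
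\[
(\pm1,B)\mapsto\nabla^{a,B,0},\qquad a=\tr B\pm\sqrt{\|B\|^2/3},
\]
is a bijection from $\mathbb Z_2\times\mathrm{CO}(3)$ onto $\mathcal E$. The scalar curvature is $s^\nabla=42-\frac72\|B\|^2$.
\item[iii)] For $M=\AW$, with $G=\SU(3)$, the map
\[
(\pm1,c,B)\mapsto\nabla^{a,B,c},\qquad a=\tr B\pm\sqrt{(\|B\|^2+\|c\|^2)/3},
\]
is a bijection from
\[
\mathbb Z_2\times\{(c,B)\in\R^3\times\mathcal M_3(\R):(c,B)\ne(0,0),\ BB^t+cc^t\in\R I_3,\ c^tB=0\}
\]
onto $\mathcal E$. The scalar curvature is $s^\nabla=42-\frac72(\|B\|^2+\|c\|^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
For a connection in $\mathcal E$ we have $\tr\s=\sum_{i,j,k}\omega(e_i,e_j,e_k)^2>0$, so $\mu>0$. Then \eqref{eq_trace} forces $3-2n\ge0$, that is, $n=1$. Together with \eqref{eq_list}, this proves i).

Now let $n=1$, so that \eqref{eq_system} can hold only with $\mu=3\gamma^2$. For the connection $\nabla^{a,B,c}$, Lemma~\ref{le_seven} and \eqref{eq_tuple} give
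\[
-\tr(P_rP_s)=4(BB^t+cc^t)_{rs},\qquad
-\sum_{r=1}^3P_r^2=(\|B\|^2+\|c\|^2)\,\id_Q-2\varphi_0\sum_{s=1}^3(c^tB)_s\varphi_s .
\]
The first half of \eqref{eq_system} therefore reads $BB^t+cc^t=\gamma^2I_3$, and implies $\|B\|^2+\|c\|^2=3\gamma^2=\mu$. Given this, the second half reads $c^tB=0$, because on $Q$ the map $\varphi_0$ is invertible and $\varphi_1,\varphi_2,\varphi_3$ are linearly independent. (It is automatic on $\esf^7$ and $\R P^7$, where $c=0$.) Hence $\nabla^{a,B,c}$ is Einstein with skew torsion if and only if
\[
BB^t+cc^t=(a-\tr B)^2I_3\qquad\text{and}\qquad c^tB=0 .
\]
If $(c,B)=(0,0)$, then $a=0$ and the connection is trivial. Any other pair with $BB^t+cc^t\in\R I_3$ and $c^tB=0$ allows exactly the two distinct values of $a$ in the statement. This gives the bijections in ii) and iii). Finally, \eqref{eq_ricci} gives $\mathrm{Sym}(\mathrm{Ric}^\nabla)=(6-\frac\mu2)g$, so $s^\nabla=42-\frac72\mu$.
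\end{proof}

\begin{remark}
The pair $(c,B)=(0,0)$ gives the Levi-Civita connection for both signs. It is excluded in the Introduction of \cite{DOP}, and this exclusion is to be understood in the statement in \cite[Section~5.2]{DOP}.
\end{remark}

\begin{remark}
The proof of i) applies to every $G$-invariant Einstein metric $g'$ on $M$, for instance to the second Einstein metric obtained by rescaling the fibres, \cite[Theorem~13.3.18]{BG}. Indeed, $V$ and $Q$ are $g'$-orthogonal, since they are the eigenspaces of the isometry $\Ad(\sigma)\vert_\mm$. Then Corollary~\ref{co_forms} and Proposition~\ref{pr_einstein} hold for $g'$ with the same proofs, once the Reeb vectors are replaced by a $g'$-orthonormal basis of $V$.
\end{remark}

\end{document}
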